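\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\St{\mathcal S}
\def\X{\mathcal X}
\def\H{\mathcal H}
\def\E{\mathcal E}
\def\M{\mathcal M}
\def\F{\mathcal F}
\def\g{\mathbf g}
\def\n{\mathbf n}
\def\tn{\mathbf t}
\def\la{\lambda}
\def\ep{\epsilon}

\begin{document}

\title{\bf On the nature of the explosive instability of a viscous film in a rotating cylinder.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The forward-backward heat equation for a film inside a rotating cylinder has only neutral eigenmodes, yet its Cauchy problem is ill-posed and its eigenfunctions do not form a Riesz basis. We determine what becomes of these properties in the free-boundary Stokes equations from which the model is derived. For every subcritical flux we prove that a thin film without surface tension has a steady state close to Moffatt's profile, and that this state is linearly neutrally stable with respect to all three-dimensional disturbances. For each axial wavenumber the eigenvalues are simple and pure imaginary and the eigenfunctions form a Riesz basis. The linearized evolution is a bounded group. Its bound equals $\exp((\Gamma_q+o(1))/\eta)$, where $\eta$ is the thin-film parameter and the constant $\Gamma_q>0$ is given by the dispersion relation. Amplification of this size occurs within a bounded number of revolutions.
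\end{abstract}

\section{Introduction}

A viscous liquid carried round on the inner wall of a rotating horizontal cylinder is a basic model in moulding and coating technology. Moffatt \cite{M} found that lubrication theory admits a smooth steady film as long as the flux is below a critical value. The stability of this film is a delicate matter. Along the upper half of the cylinder the liquid hangs from the wall and is subject to the Rayleigh--Taylor instability, while along the lower half gravity levels it.

At the leading order of lubrication theory the film is neutrally stable \cite{OB}. Benilov, O'Brien and Sazonov \cite{BOS} included the hydrostatic pressure and obtained the forward-backward heat equation
\begin{equation}\label{BOS}
h_t+Lh=0,\qquad Lh=\varepsilon\,(\sin\theta\,h_\theta)_\theta+h_\theta .
\end{equation}
Their asymptotic and numerical analysis showed neutral eigenmodes together with disturbances that explode in finite time. The same picture was found for three-dimensional disturbances in \cite{B04,BLO}, and its physical relevance was discussed by Craik \cite{Cr}.

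The spectrum of $L$ was proved to be discrete by Chugunova and Pelinovsky \cite{CP} and Davies \cite{D}, and to be pure imaginary by Weir \cite{W}. Chugunova, Karabash and Pyatkov \cite{CKP} proved that the Cauchy problem for \eqref{BOS} is ill-posed in classes of finite smoothness, and that the eigenfunctions are complete but do not form a Riesz basis. Boulton, Levitin, Marletta and Rule \cite{BLM,BMR} treated more general coefficients.

These results leave open whether the film itself is stable. Equation \eqref{BOS} is a long-wave approximation, and its ill-posedness comes from short waves. In this paper we keep the physical assumptions of \cite{BOS}, namely no inertia and no surface tension, and remove the approximation.

Let $R_0$, $\Omega_0$, $\nu_0$, $g_0$ be the radius, the angular velocity, the kinematic viscosity and the gravitational acceleration. We measure lengths in units of $(\nu_0\Omega_0R_0/g_0)^{1/2}$ and velocities in units of $\Omega_0R_0$. The radius becomes $1/\eta$, where $\eta=(\nu_0\Omega_0/g_0R_0)^{1/2}$, and one revolution takes the time $2\pi/\eta$. In cylindrical coordinates $(r,\theta,z)$ the liquid occupies the region $1/\eta-H<r<1/\eta$ and satisfies
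\begin{equation}\label{Stokes}
\begin{gathered}
\dv\Sigma+\g=0,\qquad \dv u=0,\qquad \Sigma=-pI+2E(u),\\
u=e_\theta\ \text{ on the wall},\qquad
\Sigma\n=0,\quad V_\n=u\cdot\n\ \text{ on the free surface}.
\end{gathered}
\end{equation}
Here $E(u)$ is the symmetric part of $\nabla u$, $\g=-\cos\theta\,e_\theta-\sin\theta\,e_r$ is gravity, $\n$ is the outer normal and $V_\n$ is the normal velocity of the surface. For a flux $q$ in the subcritical range $0<q<2/3$, Moffatt's profile $h(\theta)$ is the smallest positive root of
\begin{equation}\label{Moffatt}
h-\tfrac13h^3\cos\theta=q .
\end{equation}

We prove that for every such $q$ and all small $\eta$, problem \eqref{Stokes} has a steady solution close to $h$ (Theorem \ref{t steady}). Let $\A$ be the linearization of \eqref{Stokes} at this solution, acting on square integrable displacements of the free surface. For every axial wavenumber the eigenvalues of $\A$ are simple and pure imaginary (Theorem \ref{t spec}). In contrast with $L$, the eigenfunctions form a Riesz basis, and $\A$ is similar to a skew-adjoint operator (Theorem \ref{t Riesz}). Thus no linear disturbance explodes, or even grows without bound. However,
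\begin{equation}\label{main}
\sup_{t\in\R}\|e^{t\A}\|=\exp\frac{\Gamma_q+o(1)}{\eta}\qquad(\eta\to0),
\end{equation}
where $\Gamma_q>0$ is defined in \eqref{Gamma}. The same formula holds if $t$ is restricted to a bounded number of revolutions (Theorem \ref{t ampl}). In the Stokes equations the explosion is therefore replaced by a finite but exponentially large amplification.

As far as we know, neither the existence nor the stability of these films had been proved for system \eqref{Stokes}. Pukhnachev \cite{P} studied the steady problem with surface tension as a perturbation of rigid rotation. Stokes flows on a rotating cylinder were computed in \cite{HK,PJK}. Benilov and Lapin \cite{BL} examined the Navier--Stokes equations and found an instability caused by inertia. The recent rigorous stability results \cite{KLV,JLLV} concern lubrication equations with surface tension. Large transient growth in a cylinder at rest was found, also within lubrication theory, in \cite{BBG}.

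Reversibility of the Stokes equations makes the spectrum symmetric about the imaginary axis, but does not place it there. Our proof rests on an inequality for the dispersion relation (Proposition \ref{p conv}). It says that the local instability is convective, in the sense of \cite{HM}, throughout the subcritical range. On the universal cover of the cylinder this inequality singles out one Floquet solution for each spectral parameter near the imaginary axis, and the spectrum is read off from its multiplier. The use of a function that is unimodular on the axis, together with a Phragm\'en--Lindel\"of argument, is related to the proof for $L$ in \cite{BLM}. We also use the exponential weights of Combes and Thomas \cite{CT} and the classical method of frozen coefficients.

\textbf{Notations:} The flux $q\in(0,2/3)$ is fixed. The letters $C$ and $c$ stand for positive constants depending only on $q$; further dependence is shown by a subscript. In particular, all estimates are uniform in the axial wavenumber $m\in\R$. Sobolev spaces are denoted by $W_2^r$, and $1_I$ is multiplication by the indicator of a set $I$. We put
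\[
\alpha=h^2\cos\theta,\qquad \beta=h^2\sin\theta,\qquad U=1-\alpha/2 .
\]
The profile $h$ is smooth and even, $\alpha<1$, and $U$ is the surface speed given by lubrication theory.

\section{Analysis of the dispersion relation}

Near a given angle $\theta$ the film resembles a flat layer $0<y<h$ with gravity $\g=(-\cos\theta,\sin\theta,0)$ in the coordinates $(x,y,z)$. We consider fields proportional to $e^{imz}$ and put $Y=y/h$. Let $\X$ be the space of pairs $(v,p)$ on the strip $\R\times(0,1)$ with $v|_{Y=0}=0$ and finite norm
\[
\big(\|v\|_{W_2^1}^2+m^2\|v\|_{L^2}^2+\|p\|_{L^2}^2\big)^{1/2},
\]
and let $\X'$ be its antidual. The Stokes operator $\St:\X\to\X'$ of a film with cross-section $\Omega$, mapped onto the strip, is defined by
\[
\langle\St(v,p),(w,\varpi)\rangle=\int_\Omega\big(2E(v):\overline{E(w)}-p\,\overline{\dv w}-\overline{\varpi}\,\dv v\big),\qquad \partial_z=im .
\]
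A traction $\mathbf f$ on the free surface is the functional $\int\mathbf f\cdot\overline w$. We write $\St_0$ for the operator of the flat layer and put
\[
K^2=h^2(k^2+m^2),\qquad D(K)=\cosh^2K+K^2,\qquad N(K)=\frac{\sinh2K-2K}{4K\,D(K)} .
\]

\begin{lemma}\label{l flat}
For real constants $a$ with $|a|\le1/(2h)$, the operator $e^{-ax}\St_0e^{ax}:\X\to\X'$ is invertible, and its inverse is bounded uniformly in $\theta$, $a$, $m$. If $|\Im k|\le1/(2h)$, then the traction $(f_1,f_2,f_3)e^{i(kx+mz)}$ produces a normal velocity of the surface with amplitude
\begin{equation}\label{mob}
hN(K)f_2-\frac{ih^2(kf_1+mf_3)}{2D(K)} .
\end{equation}
\end{lemma}

The calculation is classical (cf.\ \cite{Y}); we give the proof in Appendix \ref{app}. A small displacement $\zeta$ of the flat surface is transported with speed $U$, and its weight acts as the traction $\zeta\g$. Hence the mode $e^{i(kx+mz)+\la t}$ obeys the dispersion relation $\la=\Lambda(\theta,k,m)$, where
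\begin{equation}\label{disp}
\Lambda=-ikU+b,\qquad b(\theta,k,m)=\frac{ik\alpha}{2D(K)}+h\sin\theta\,N(K).
\end{equation}
Note that
\begin{equation}\label{symL}
\Lambda(-\theta,\bar k,m)=-\overline{\Lambda(\theta,k,m)} .
\end{equation}
Define the even, positive Lipschitz functions
\[
\kappa(\theta)=\tfrac14\min\{1,\sqrt{1-\alpha}\},\qquad a_0(\theta)=\kappa(\theta)/h(\theta).
\]

\begin{proposition}\label{p conv}
For all real $\theta$, $k$, $m$,
\[
\Re\Lambda(\theta,k-ia_0(\theta),m)\le-c,\qquad \Re\Lambda(\theta,k+ia_0(\theta),m)\ge c .
\]
\end{proposition}

\begin{proof}
By \eqref{symL} it suffices to prove the first inequality. Put $X=hk$ and $Z=X-i\kappa$. Write $K=K_1+iK_2$ with $K^2=Z^2+h^2m^2$ and $K_1\ge0$. Then $K_1K_2=-X\kappa$ and $K_1^2-K_2^2\ge X^2-\kappa^2$, so $|K_2|\le\kappa$ and $K_1\ge|X|$. We have to bound from below the quantity
\begin{equation}\label{Q}
-h\Re\Lambda=\kappa\Big(1-\frac\alpha2\Big)-\frac\alpha2\Re\frac{iZ}{D}-\beta\Re N .
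\end{equation}

Put $d=\Re D$ and $\nu=\frac78\sinh^2K_1+K_1^2$. From
\begin{equation}\label{ReD}
\begin{aligned}
d&=\cos^2K_2-K_2^2+\cos2K_2\,\sinh^2K_1+K_1^2,\\
\Im D&=\tfrac12\sinh2K_1\sin2K_2+2K_1K_2
\end{aligned}
\end{equation}
and $\kappa\le1/4$ we get
\[
1-2\kappa^2+\nu\le d\le1+\tfrac87\nu,\qquad d\ge\tfrac78\cosh^2K_1+K_1^2 .
\]
Moreover,
\[
0\le-X\Im D\le\kappa K_1(\sinh2K_1+2K_1)\le2\kappa(\cosh^4K_1+K_1^2)\le3\kappa d^2 .
\]
Since $\Re(iZ/D)=(\kappa d+X\Im D)/|D|^2$, it follows that
\begin{equation}\label{e1}
-3\kappa\le\Re(iZ/D)\le\kappa/d .
\end{equation}
Comparison of Taylor coefficients gives $|DN|\le\frac15(\sinh^2|K|+|K|^2)$. The function $\cosh\sqrt t$ is convex, so $\cosh|K|\le\cosh K_1\cosh K_2$. Using $\cosh^2K_2\le35/32$ and $\sinh^2K_2+K_2^2\le\frac52\kappa^2$, we obtain
\begin{equation}\label{e2}
|N|\le\frac{\nu/4+\kappa^2/2}{d}\le\frac14 .
\end{equation}

Suppose that $\alpha\le0$. Then $\kappa=1/4$ and $h\le q$, so $|\alpha|,|\beta|\le4/9$. By \eqref{e1} and \eqref{e2}, the quantity \eqref{Q} is at least $(1-|\alpha|-|\beta|)/4\ge1/36$.

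Suppose that $\alpha\ge0$, and put $\sigma=1-\alpha\in(0,1]$. We claim that
\begin{equation}\label{beta}
|\beta|<\sqrt\sigma\,(1-\alpha/2).
\end{equation}
By \eqref{Moffatt}, $h=3q/(3-\alpha)$, and therefore $\alpha^2+\beta^2=h^4<(1+\sigma/2)^{-4}$. On the other hand,
\[
\alpha^2+\sigma(1-\alpha/2)^2=1-\tfrac74\sigma+\tfrac32\sigma^2+\tfrac14\sigma^3 .
\]
The product of this number and $(1+\sigma/2)^4\ge1+2\sigma+\frac32\sigma^2$ is at least $1+\frac\sigma8(2-4\sigma+5\sigma^2)>1$. This proves \eqref{beta}. Now $\kappa=\sqrt\sigma/4$, and \eqref{Q}--\eqref{beta} yield
\begin{align*}
-d\,h\Re\Lambda&\ge\kappa\big(\tfrac78\sigma+(1-\alpha/2)\nu\big)-|\beta|(\nu/4+\kappa^2/2)\\
&\ge\tfrac34\kappa\sigma+\tfrac14\big(\sqrt\sigma(1-\alpha/2)-|\beta|\big)\nu .
\end{align*}
Both coefficients in the last line are positive continuous functions of $\theta$ on a compact set. Since $d\le1+\frac87\nu$, the proof is complete.
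\end{proof}

\begin{proposition}\label{p root}
For real $\theta$, $\omega$, $m$, the equation $\Lambda(\theta,k,m)=i\omega$ has exactly one root $k_*$ in the strip $|\Im k|\le a_0(\theta)$, and in this strip
\begin{equation}\label{dist}
|i\omega-\Lambda(\theta,k,m)|\ge c\,|k-k_*| .
\end{equation}
The function $\gamma(\theta,\omega,m)=-\Im k_*$ is continuous and odd in $\theta$, and $|\gamma|\le a_0-c$. It tends to zero uniformly as $|\omega|+|m|\to\infty$. For $0<\theta<\pi$ it is nonnegative, and positive if $m\ne0$.
\end{proposition}

\begin{proof}
By \eqref{ReD}, $b$ is analytic and bounded in the strip, and $b\to0$ uniformly as $|k|+|m|\to\infty$. Follow $i\omega-\Lambda$ counterclockwise round a long rectangle whose horizontal sides lie on the boundary of the strip. Its real part is positive on the lower side and negative on the upper side. Its imaginary part is positive on the right side and negative on the left side. So there is exactly one root. It is simple and depends continuously on the parameters.

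At the root we have $Uk_*+\omega=-ib$. Hence $\gamma=\Re b/U\to0$ as $|\omega|+|m|\to\infty$, and $|\gamma|\le a_0-c$ by compactness. The same identity gives $|k-k_*|\le C(1+|i\omega-\Lambda|)$. Thus the analytic function $(k-k_*)/(i\omega-\Lambda)$ is bounded in the strip, and by Proposition \ref{p conv} its modulus is at most $C$ on the boundary. The maximum principle gives \eqref{dist}.

Oddness follows from \eqref{symL}. If $0<\theta<\pi$ and $m\neq0$, then $\Re\Lambda=h\sin\theta\,N>0$ for real $k$, so the root count applies to the lower half of the strip. The case $m=0$ follows by continuity.
\end{proof}

The number $\gamma$ is the spatial growth rate of a wave of frequency $\omega$. We put
\begin{equation}\label{Gamma}
\Gamma(\omega,m)=\int_0^\pi\gamma(\theta,\omega,m)\,d\theta,\qquad
\Gamma_q=\max_{\omega,m\in\R}\Gamma(\omega,m)>0 .
\end{equation}

\section{The steady film and the linearized operator}

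We begin with a convenient form of the method of frozen coefficients. Consider a variable that ranges over a circle of length comparable to $1/\eta$, or over the line covering it, and let $\theta$ be a function of this variable with derivative $O(\eta)$. Choose real smooth functions $\chi_j$ with $\sum\chi_j^2=1$ whose supports have length comparable to $\eta^{-1/2}$ and overlap at most twice. We require each derivative of $\chi_j$ of positive order to be $O(\eta^{1/2})$. Let $\theta_j$ be a value of $\theta$ on $\supp\chi_j$. Put
\[
Vf=(\chi_jf)_j,\qquad V^*(f_j)_j=\sum_j\chi_jf_j ,
\]
where each $\chi_jf$ is regarded as a function on the line. Then $V^*V=I$. For the Sobolev spaces of integer order used below and for their duals, $V$ and $V^*$ are uniformly bounded maps between the space and the corresponding $\ell^2$-sum.

We say that an operator $P$ is \emph{modelled} on translation invariant operators $P_j$ if, with $\mathbf P=\bigoplus P_j$,
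\begin{equation}\label{model}
\|VP-\mathbf PV\|+\|PV^*-V^*\mathbf P\|=O(\eta^{1/2}).
\end{equation}
By the Leibniz rule, a differential operator in strong or weak form is modelled on constant coefficient operators $P_j$ if its coefficients differ from those of $P_j$ by $O(\eta^{1/2})$ on $\supp\chi_j$, together with the derivatives entering the norms. The same holds for traces at $Y=1$ and for integrals over $Y$.

\begin{lemma}\label{l freeze}
Property \eqref{model} is preserved under sums, products and adjoints of uniformly bounded operators. If the $P_j$ have uniformly bounded inverses, then for small $\eta$ the operator $P$ is invertible, $\|P^{-1}\|\le C\sup\|P_j^{-1}\|$, and $P^{-1}$ is modelled on the $P_j^{-1}$.
\end{lemma}

\begin{proof}
The first assertion follows from the definition. For $Q=V^*\mathbf P^{-1}V$ we have
\[
PQ=I+(PV^*-V^*\mathbf P)\mathbf P^{-1}V,\qquad QP=I+V^*\mathbf P^{-1}(VP-\mathbf PV),
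\]
so $P$ is invertible with the stated bound. Finally, $VP^{-1}-\mathbf P^{-1}V=-\mathbf P^{-1}(VP-\mathbf PV)P^{-1}$, and similarly for $V^*$.
\end{proof}

The same proof applies to an unbounded operator in $L^2$ with domain $W_2^1$, provided that \eqref{model} and the bounds for the inverses are understood in the operator norm of $L^2$.

\begin{theorem}\label{t steady}
For small $\eta$, problem \eqref{Stokes} has a steady two-dimensional solution with flux $q$. Its thickness $H$ and its surface speed $U_\eta$ are even in $\theta$. As functions of $x=\theta/\eta$, they satisfy
\begin{equation}\label{close}
\|H-h\|_{C^9}+\|U_\eta-U\|_{C^9}\le C\eta^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
Map the film onto the periodic strip by $\theta=\eta x$, $r=1/\eta-HY$, and write vectors in the frame $(e_\theta,-e_r,e_z)$. Put $u=\eta re_\theta+v$ and $m=0$. Rigid rotation has no strain, and the kinematic condition for a steady film means that the flux is constant. So we have to solve
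\begin{equation}\label{steady}
\St_H(v,p)-\mathcal G_H=0,\qquad H-\frac\eta2H^2+H\int_0^1v_1\,dY-q=0 ,
\end{equation}
where $\St_H$ is the Stokes operator of the film and $\mathcal G_H$ is the functional $\int_\Omega\g\cdot\overline w$. The coefficients are smooth functions of $\eta$, $\theta$, $Y$, $H$, $H_x$. For $\eta=0$ and constant $\theta$ we obtain the problem for a flat layer, which is solved by
\[
H=h,\qquad v^0=\big(-\alpha(Y-Y^2/2),0,0\big),\qquad p^0=-h\sin\theta\,(1-Y).
\]

Let $\X_{10}$ and $\X'_{10}$ consist of the elements whose $x$-derivatives up to order $10$ belong to $\X$ and $\X'$, respectively. Substitute $(v^0+\dot v,\,p^0+\dot p,\,h+\xi)$ into the left-hand sides of \eqref{steady}, now with $\theta=\eta x$. This defines a map
\[
\F:\ \X_{10}\times W_2^{11}\to\X_{10}'\times W_2^{11}
\]
on a ball of fixed radius about zero. Indeed, $W_2^{10}$ is an algebra with constants independent of the period, it multiplies $W_2^{10}(dx;L^2(dY))$, and $\int_0^1\dot v_1\,dY\in W_2^{11}$. For the same reasons $\F''$ is bounded on this ball uniformly in $\eta$. The residual $\F(0)$ is represented by functions that are $O(\eta)$ together with their derivatives. Since the period is $2\pi/\eta$, we get $\|\F(0)\|\le C\eta^{1/2}$.

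The operator $\F'(0)$ is modelled on the linearizations of the flat problems with $\theta=\theta_j$. To invert these, use the unknowns
\[
v'=\dot v-Y\xi\,\partial_yv^0,\qquad p'=\dot p-Y\xi\,\partial_yp^0,\qquad \xi .
\]
This substitution is an automorphism of $\X_{10}\times W_2^{11}$, and it returns us to the Eulerian perturbation. The stress of the flat solution vanishes on the free surface. So the linearization takes the form
\[
\Big(\St_0(v',p')-\xi\g,\quad U\xi+\int_0^hv_1'\,dy\Big),
\]
where $\xi\g$ is a traction. Eliminate $(v',p')$ by Lemma \ref{l flat}. By \eqref{mob} and incompressibility, what remains is the bounded Fourier multiplier $U+ib(\theta_j,k,0)/k$ acting on $\xi$. Its real part satisfies
\[
1-\frac\alpha2-\frac\alpha{2D}\ge\min\{1,1-\alpha\}\ge c .
\]
Hence the frozen operators have uniformly bounded inverses, and $\|\F'(0)^{-1}\|\le C$ by Lemma \ref{l freeze}.

The contraction principle gives a real zero of $\F$ with norm at most $C\eta^{1/2}$, which is unique in a ball of fixed radius. The Sobolev and trace inequalities give \eqref{close}, and the solution is classical by elliptic regularity. The problem is invariant under $z\mapsto-z$. It is also invariant under the reflection $\theta\mapsto-\theta$ followed by the change of sign of $u$ and $p$. By uniqueness the solution has both symmetries.
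\end{proof}

We now linearize \eqref{Stokes} at this solution. Let $S$ be its free surface, let $\tn$ be the unit tangent in the direction of the flow, and let $\zeta$ be the displacement of $S$ along $\n$. Incompressibility and $\Sigma\n=0$ give
\[
\n\cdot\partial_\n u=-\partial_\tn U_\eta,\qquad
\Sigma=(\partial_\tn U_\eta)\,(4\,\tn\otimes\tn+2\,e_z\otimes e_z)\qquad\text{on }S .
\]
Differentiate the identity $\int(\Sigma:\nabla w-\g\cdot w)=0$ with respect to the domain. We find that the perturbation $v'$ of the velocity solves the Stokes problem in the steady film with the traction $\zeta\g+\dv_S(\zeta\Sigma)$. The linearized kinematic condition is $\zeta_t+\partial_\tn(U_\eta\zeta)=v'\cdot\n$. If $\M$ denotes the map from the traction to the velocity on $S$, then $\zeta_t=\A\zeta$, where
\begin{equation}\label{A}
\A\zeta=-\partial_\tn(U_\eta\zeta)+\n\cdot\M\big[\zeta\g+\dv_S(\zeta\Sigma)\big].
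\end{equation}
We consider $\A$ in $L^2(S)$. The Fourier transform in $z$ decomposes it into operators $\A_m$, $m\in\R$.

Let $s$ be the travel time of a surface particle, counted from $\theta=0$, and let $\ell$ be its period. Then $d\theta/ds=\eta(U+O(\eta^{1/2}))$, so $\ell$ is comparable to $1/\eta$. In terms of $f=U_\eta\zeta$,
\begin{equation}\label{Am}
\A_m=-\partial_s+B,\qquad Bf=U_\eta\,\n\cdot\M\big[\zeta\g+\dv_S(\zeta\Sigma)\big],
\end{equation}
with the domain $W_2^1(\R/\ell\Z)$. The norms of $f$ in $L^2(ds)$ and of $\zeta$ are equivalent uniformly in $\eta$, and from now on we use the former. We also use $(s,Y)$ as coordinates in the film.

The same formulas make sense on the universal cover of the film, where $s\in\R$. For a real $2\pi$-periodic Lipschitz function $a$ and an operator $P$ on the cover, put
\[
\phi_a(s)=\frac1\eta\int_0^{\theta(s)}a(\vartheta)\,d\vartheta,\qquad P^a=e^{-\phi_a}Pe^{\phi_a},\qquad \phi=\phi_{a_0} .
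\]
If $a$ has mean zero, then $P^a$ is also defined on the circle. The next lemma is the argument of \cite{CT}.

\begin{lemma}\label{l CT}
Let $a=a(t)$ depend affinely on $t$. Suppose that $P^{a(t)}$, acting between Sobolev spaces of order at most one in $s$ or their duals, is analytic in a complex neighbourhood of $[0,1]$ and invertible for $t\in[0,1]$. Then for compactly supported $f$ the function $e^{\phi_a}(P^a)^{-1}e^{-\phi_a}f$ does not depend on $t\in[0,1]$.
\end{lemma}

\begin{proof}
Its pairing with a compactly supported test function is analytic in $t$ near $[0,1]$. An imaginary shift of $t$ conjugates $P^{a(t)}$ by a unimodular Lipschitz function, which is an automorphism of the spaces. So the pairing does not depend on $\Im t$, and is constant.
\end{proof}

\begin{proposition}\label{p B}
Let $|a|\le2a_0$, and let $\eta$ be small in terms of $q$ and the Lipschitz constant of $a$.
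\begin{description}
\item[(i)] On the cover, and on the circle if $a$ has mean zero, $\|B^a\|\le C$ in $L^2$. The operator $\A^a:=-\partial_s-\phi_a'+B^a$ satisfies \eqref{model}, in the operator norm of $L^2$, with respect to the Fourier multipliers
\begin{equation}\label{frozen}
\xi\mapsto\Lambda\big(\theta_j,\ \xi/U(\theta_j)-ia(\theta_j),\ m\big),\qquad\xi\in\R .
\end{equation}
\item[(ii)] On the cover, $B$ is bounded in $e^\psi L^2$ whenever $|\psi'|\le\frac32\phi'$. It commutes with the shift $(\tau f)(s)=f(s+\ell)$, and on periodic functions it coincides with the operator $B$ on the circle.
\item[(iii)] The involution $(Jf)(s)=\overline{f(-s)}$ anticommutes with $-\partial_s+B$.
\end{description}
\end{proposition}

\begin{proof}
(i) By \eqref{close}, $\St^a$ is modelled on the operators of Lemma \ref{l flat}, written in the variable $s=x/U(\theta_j)$. By Lemma \ref{l freeze} it has a uniformly bounded inverse, modelled on the inverses of these operators. The same is true with $ta$ in place of $a$, $0\le t\le1$. By Lemma \ref{l CT}, $\M^a$ is therefore obtained from $(\St^a)^{-1}$ by applying it to a traction and taking the trace. It follows from \eqref{mob} that the part of $B^a$ coming from $\zeta\g$ is bounded and is modelled on the multipliers $b(\theta_j,\xi/U(\theta_j)-ia(\theta_j),m)$.

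For the other part, let $W^r$ be the Sobolev space with the Fourier weight $(1+\xi^2+m^2)^{r/2}$. By the trace theorem, $\M^a:W^{-1/2}\to W^{1/2}$ is uniformly bounded. The coefficients of $\St^a$ are uniformly Lipschitz in $s$, so taking difference quotients in $s$ gives the same for $\M^a:W^{1/2}\to W^{3/2}$. This also holds with $-a$ in place of $a$, and $(\St^a)^*=\St^{-a}$. By duality and interpolation, $\M^a:W^{-1}\to L^2$ is uniformly bounded. Since $\Sigma=O(\eta^{1/2})$ on $S$, the part of $B^a$ coming from $\dv_S(\zeta\Sigma)$ has norm $O(\eta^{1/2})$.

Finally, $[\partial_s,\chi_j]=O(\eta^{1/2})$, and $\phi_a'=a(\theta_j)U(\theta_j)+O(\eta^{1/2})$ on $\supp\chi_j$. This gives \eqref{frozen}.

(ii) Taking $a=\pm2a_0$ in (i), we obtain
\[
\|1_{(s,s+1)}B1_{(s',s'+1)}\|\le Ce^{-2|\phi(s)-\phi(s')|}.
\]
As $\phi'\ge c$, boundedness follows from the Schur test. Shift invariance is clear. The Stokes solution on the cover with a smooth compactly supported traction decays exponentially. The sum of its shifts solves the periodic problem, whose solution is unique. This proves the last assertion.

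(iii) By the symmetry of the steady solution, the reflection $\theta\mapsto-\theta$ changes the signs of $\g$, $\Sigma$ and $\partial_s$, and commutes with $\M$. Complex conjugation combined with $z\mapsto-z$ commutes with $\A$ and preserves the factor $e^{imz}$.
\end{proof}

In particular, $\A_m$ has compact resolvent and generates a group, so the linearized Cauchy problem is well-posed. By (ii), Lemma \ref{l CT} applies to $\la-\A^a$ along every segment of weights with $|a|\le a_0$.

\section{Pure imaginary eigenvalues}

Let $\widetilde\A$ denote $-\partial_s+B$ on the cover, and put $\H_\pm=e^{\pm\phi}L^2(\R)$. The operator $V$ is an isometry on $L^2$. So Propositions \ref{p conv} and \ref{p B} give a number $\delta>0$, independent of $\eta$ and $m$, such that
\begin{equation}\label{diss}
\Re(\A^{a_0}f,f)\le-2\delta\|f\|^2,\qquad \Re(\A^{-a_0}f,f)\ge2\delta\|f\|^2,\qquad\phi'\ge2\delta .
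\end{equation}
Hence $\la-\widetilde\A$ has an inverse $R_+(\la)$ in $\H_+$ for $\Re\la>-2\delta$, and an inverse $R_-(\la)$ in $\H_-$ for $\Re\la<2\delta$. These inverses are uniformly bounded for $\pm\Re\la\ge-\delta$, respectively.

Fix a constant $\la_0>2\delta$, depending only on $q$, such that
\[
\|e^{t\A^a}\|\le e^{(\la_0-2)|t|}
\]
for the weights $|a|\le a_0$ covered by Proposition \ref{p B}. For $\Re\la\ge\la_0$, Lemma \ref{l CT} shows that $R_+(\la)$ is uniformly bounded in $\H_-$ as well.

Put $\E=\H_++\H_-=e^{|\phi|}L^2(\R)$ and $\varrho=\phi(\ell)$. The number $\varrho$ is comparable to $1/\eta$.

\begin{lemma}\label{l Floquet}
For $|\Re\la|<2\delta$, the solutions of $\widetilde\A\Phi=\la\Phi$ in $\E$ form a one-dimensional space. On this space $\tau\Phi=\mu(\la)\Phi$, where $\mu$ is analytic and
\[
e^{-\varrho}<|\mu(\la)|<e^{\varrho},\qquad \mu(-\bar\la)\,\overline{\mu(\la)}=1 .
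\]
\end{lemma}

\begin{proof}
Consider $\la+\partial_s-tB$, $0\le t\le1$, as a bounded operator from $\{f\in\E:f'\in\E\}$ to $\E$. By convexity, \eqref{diss} remains true with $tB$ in place of $B$. So the operator is invertible in $\H_+$ and in $\H_-$, and therefore maps onto $\E$. The index of semi-Fredholm operators is stable \cite[Section IV.5]{K}, so the dimension of the kernel does not depend on $t$. For $t=0$ the kernel is spanned by $e^{-\la s}$.

The kernel of an analytic family of surjective operators depends analytically on the parameter. The shift $\tau$ preserves the kernel, which defines $\mu$. The bounds express the fact that $\Phi\in\E$. Finally, $J\Phi$ is a solution for $-\bar\la$, and its multiplier is $1/\overline{\mu(\la)}$.
\end{proof}

Identify $L^2(\R/\ell\Z)$ with $L^2(I)$, where $I=(-\ell/2,\ell/2)$, and put
\[
G_j^\pm(\la)=1_I\,\tau^jR_\pm(\la)\,1_I,\qquad \Pi(\la)=G_0^+(\la)-G_0^-(\la).
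\]
Then
\begin{equation}\label{G}
\|G_j^\pm(\la)\|\le C_\eta e^{\pm j\varrho}\qquad(\pm\Re\la\ge-\delta,\quad j\in\Z).
\end{equation}
For $|\Re\la|\le\delta$ and $f\in\H_+\cap\H_-$, the function $(R_+-R_-)f$ solves the homogeneous equation in $\E$. Consequently
\begin{equation}\label{GG}
G_j^+-G_j^-=\mu^j\,\Pi .
\end{equation}

The operator $\Pi(\la)$ has rank exactly one. Indeed, its rank is at most one by Lemma \ref{l Floquet}. If it were zero, then $R_+-R_-$ would vanish on $\H_+\cap\H_-$, by shift invariance and density. Take a solution $\Phi\ne0$ and a smooth function $\chi$ equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Then
\[
f=(\la-\widetilde\A)(\chi\Phi)=(\la-\widetilde\A)((\chi-1)\Phi)
\]
belongs to $\H_+\cap\H_-$, and $(R_+-R_-)f=\Phi$. This is a contradiction.

\begin{theorem}\label{t spec}
Let $0<q<2/3$ and let $\eta$ be small in terms of $q$. For every $m\in\R$, the spectrum of $\A_m$ consists of algebraically simple pure imaginary eigenvalues $i\omega_n$, $n\in\Z$, with
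\[
c\eta\le\omega_{n+1}-\omega_n\le C\eta .
\]
The Riesz projections satisfy $P_n=r_n\Pi(i\omega_n)$ with $c\eta\le r_n\le C\eta$. If $P_nf=0$ for all $n$, then $f=0$.
\end{theorem}

\begin{proof}
Let $j\ge0$. On the imaginary axis $|\mu|=1$, so \eqref{G} and \eqref{GG} give $\|G_j^+\|\le C_\eta$ there. On the line $\Re\la=\la_0$ we have $\|G_j^+\|\le C_\eta e^{-j\varrho}$, because $R_+$ is bounded in $\H_-$. By the three lines theorem,
\begin{equation}\label{three}
\|G_j^+(\la)\|\le C_\eta\exp(-j\varrho\Re\la/\la_0),\qquad0\le\Re\la\le\la_0 .
\end{equation}
Together with \eqref{G} for $j<0$, this shows that $\sum_{j\in\Z}G_j^+(\la)$ is analytic for $\Re\la>0$. For $\Re\la\ge\la_0$ the sum equals $(\la-\A_m)^{-1}$, by Proposition \ref{p B}(ii). The resolvent is meromorphic, so it has no poles in the open right half-plane, and it is bounded for $\Re\la\ge\delta$. The symmetry $J$ gives the same conclusions in the left half-plane.

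Write $\mu=e^{-F}$ with $F$ analytic in the strip $|\Re\la|<2\delta$. Since $|\Re F|<\varrho$, we have $|F'|\le C/\eta$ for $|\Re\la|\le\delta$. Let $j\to+\infty$ in \eqref{GG}, and use \eqref{G}, \eqref{three} and $\Pi\neq0$. This gives
\begin{equation}\label{ReF}
\Re F(\la)\ge\varrho\Re\la/\la_0,\qquad0\le\Re\la\le\delta .
\end{equation}
On the imaginary axis $\Re F=0$. So $F'(i\omega)$ is real and lies between $c/\eta$ and $C/\eta$. Therefore the zeros of $1-\mu$ in the strip $|\Re\la|\le\delta$ are the points $i\omega_n$ with $F(i\omega_n)=2\pi in$. They are simple and have the stated spacing.

Substituting \eqref{GG} into the sum, we obtain
\begin{equation}\label{res}
(\la-\A_m)^{-1}=\sum_{j<0}G_j^+(\la)+\sum_{j\ge0}G_j^-(\la)+\frac{\Pi(\la)}{1-\mu(\la)}
\end{equation}
for $0<\Re\la\le\delta$. By continuation this holds for $|\Re\la|\le\delta$, where both series and $\Pi$ are bounded and analytic. So the poles are exactly the points $i\omega_n$. The residues are $P_n=\Pi(i\omega_n)/F'(i\omega_n)$, and they have rank one.

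Suppose that $P_nf=0$ for all $n$. Then $(\la-\A_m)^{-1}f$ is an entire function. Consider the horizontal segments of the strip $|\Re\la|\le\delta$ that pass through the points $i\omega$ with $\mu(i\omega)=-1$. On these segments $|1-\mu|\ge c$. Indeed, for $|\Re\la|\le c\eta$ this follows from the bound on $F'$, and for the remaining $\la$ from \eqref{ReF} and the symmetry of $\mu$. By \eqref{res} and the maximum principle, our entire function is bounded in the strip. It is bounded outside the strip and tends to zero as $\la\to+\infty$. By Liouville's theorem it vanishes, and so $f=0$.
\end{proof}

\section{The Riesz basis property and the amplification of disturbances}

We now adapt the weight to the frequency. Fix a small $\ep>0$. By Proposition \ref{p root}, $\gamma$ is uniformly continuous. So for every $(\omega,m)$ there is an odd periodic function $\widetilde\gamma(\theta)$ with $|\widetilde\gamma-\gamma|\le\ep/2$ and Lipschitz constant at most $C_\ep$. There is also a number $\omega_\ep$ such that we may take $\widetilde\gamma=0$ for $|\omega|\ge\omega_\ep$. Throughout this section $\eta$ is small in terms of $q$ and $\ep$.

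\begin{proposition}\label{p upper}
For all $n$ and $m$,
\begin{equation}\label{Pup}
\|P_n\|\le C_\ep\,\eta\,e^{(\Gamma(\omega_n,m)+C\ep)/\eta}.
\end{equation}
Moreover, with $M=C_\ep e^{(\Gamma_q+C\ep)/\eta}$,
\begin{equation}\label{sum}
\sum_n|(P_nf,g)|\le M\|f\|\,\|g\|\qquad\text{for all }f,g\in L^2(I).
\end{equation}
\end{proposition}

\begin{proof}
Take $\omega=\omega_n$ and $a_\pm=\widetilde\gamma\pm\ep$. Every weight $a$ on the segment from $a_+$ to $a_0$, or from $a_-$ to $-a_0$, satisfies $|a|\le a_0$ and $|a-\gamma|\ge\ep/2$. By \eqref{dist}, the multipliers \eqref{frozen} stay at a distance at least $c\ep$ from $i\omega_n$. Lemma \ref{l freeze} shows that $i\omega_n-\A^a$ is invertible on the line and that the norm of the inverse is at most $C/\ep$. By Lemma \ref{l CT},
\begin{equation}\label{G0}
G_0^\pm(i\omega_n)=1_I\,e^{\phi_a}(i\omega_n-\A^a)^{-1}e^{-\phi_a}1_I,\qquad a=a_\pm .
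\end{equation}
The function $\gamma$ is odd and is nonnegative on $(0,\pi)$. So the oscillation of $\phi_{a_\pm}$ on $I$ is at most $(\Gamma(\omega_n,m)+C\ep)/\eta$. Now \eqref{Pup} follows from Theorem \ref{t spec}.

There are at most $C_\ep/\eta$ indices with $|\omega_n|<\omega_\ep$, and \eqref{Pup} bounds their contribution to \eqref{sum}. For the other indices the weights $a=\pm\ep$ do not depend on $n$. The resolvent identity gives
\[
\|(i\omega_n-\A^a)^{-1}f\|\le C_\ep\|(\la_0+i\omega_n-\A^a)^{-1}f\|,\qquad f\in L^2(\R).
\]
By Plancherel's theorem, the $L^2$-norm of $(\la-\A^a)^{-1}f$ along each vertical line in the half-plane $\Re\la\ge\la_0-1$ is at most $C\|f\|$. Apply the mean value inequality in the unit discs centred at $\la_0+i\omega_n$, which overlap at most $C/\eta$ times. We get
\[
\sum_{|\omega_n|\ge\omega_\ep}\|(i\omega_n-\A^a)^{-1}f\|^2\le C_\ep\eta^{-1}\|f\|^2 .
\]
The same argument applies to the adjoints. By \eqref{G0},
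\[
\sum_{|\omega_n|\ge\omega_\ep}\big(\|P_nf\|^2+\|P_n^*f\|^2\big)\le C_\ep e^{C\ep/\eta}\|f\|^2,\qquad f\in L^2(I).
\]
Since $(P_nf,g)=(P_nf,P_n^*g)$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{theorem}\label{t Riesz}
Let $0<q<2/3$ and let $\eta$ be small in terms of $q$. For every $m\in\R$ the normalized eigenfunctions of $\A_m$ form a Riesz basis, with constants independent of $m$. The operator $\A$ generates a bounded group in $L^2(S)$ and is similar to a skew-adjoint operator.
\end{theorem}

\begin{proof}
Fix one admissible $\ep$. By \eqref{sum}, all finite sums $\sum\pm P_n$ have norm at most $M$. Averaging over the signs, we obtain
\[
\sum\|P_nf\|^2\le M^2\|f\|^2,\qquad\sum\|P_n^*g\|^2\le M^2\|g\|^2 .
\]
The identity $(P_nf,g)=(P_nf,P_n^*g)$ now gives $\|\sum P_nf\|^2\le M^2\sum\|P_nf\|^2$ for sums over any finite set of indices. So $\sum_nP_nf$ converges, and its sum is $f$ by the last assertion of Theorem \ref{t spec}. Thus
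\[
M^{-2}\|f\|^2\le\sum_n\|P_nf\|^2\le M^2\|f\|^2 ,
\]
which is the Riesz basis property. Furthermore, by \eqref{sum},
\begin{equation}\label{group}
e^{t\A_m}=\sum_ne^{i\omega_nt}P_n,\qquad\|e^{t\A_m}\|\le M\qquad(t\in\R).
\end{equation}
The bound is independent of $m$, so $e^{t\A}$ is a bounded group. By the theorem of Sz.-Nagy \cite{SzN}, a bounded one-parameter group in a Hilbert space is similar to a unitary group.
\end{proof}

It remains to show that the exponent in \eqref{Pup} is sharp.

\begin{proposition}\label{p lower}
For all $n$ and $m$ we have $\|P_n\|\ge\frac12e^{(\Gamma(\omega_n,m)-C\sqrt\ep)/\eta}$.
\end{proposition}

\begin{proof}
Take $\omega=\omega_n$. Choose periodic Lipschitz functions $\rho_0$ and $\rho_\pi$ with mean one and values in $[0,C/\sqrt\ep]$, supported in the $\sqrt\ep$-neighbourhoods of $0$ and $\pi$, respectively. The weights
\[
a=\widetilde\gamma+\ep(1-\rho_\pi),\qquad \hat a=\widetilde\gamma+\ep(1-\rho_0)
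\]
have mean zero, and $|a|,|\hat a|\le a_0$ if $\ep$ is small. Both $\phi_a$ and $\phi_{\hat a}$ differ from $\eta^{-1}\int_0^\theta\gamma\,d\vartheta$ by at most $C\ep/\eta$.

Let $\Phi$ and $\Psi$ be the eigenfunctions of $\A_m$ and $\A_m^*$ corresponding to $i\omega_n$ and $-i\omega_n$. Put $f=e^{-\phi_a}\Phi$ and $g=e^{\phi_{\hat a}}\Psi$. Then $(i\omega_n-\A^a)f=0$ on the circle. If $\theta_j\notin\supp\rho_\pi$, then by \eqref{dist} the multiplier \eqref{frozen} stays at a distance at least $c\ep$ from $i\omega_n$. So \eqref{model} implies
\[
\sum_{\theta_j\notin\supp\rho_\pi}\|\chi_jf\|^2\le C_\ep\eta\|f\|^2 .
\]
Hence at least half of $\|f\|^2$ comes from the set $|\theta-\pi|\le2\sqrt\ep$. The same argument for the adjoint of $\A^{\hat a}$ shows that at least half of $\|g\|^2$ comes from the set $|\theta|\le2\sqrt\ep$. Therefore
\[
\|\Phi\|\,\|\Psi\|\ge\tfrac12e^{(\Gamma(\omega_n,m)-C\sqrt\ep)/\eta}\|f\|\,\|g\|,\qquad
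|(\Phi,\Psi)|\le e^{C\ep/\eta}\|f\|\,\|g\| .
\]
Since $\|P_n\|=\|\Phi\|\,\|\Psi\|/|(\Phi,\Psi)|$, the proposition follows.
\end{proof}

We need Ingham's inequality \cite{I} in the following form. If real numbers $\omega_n$ satisfy $\omega_{n+1}-\omega_n\ge d>0$ and $\sum|c_n|<\infty$, then, with an absolute constant $C_0$,
\begin{equation}\label{Ingham}
\sum_n|c_n|^2\le C_0\,d\int_0^{4\pi/d}\Big|\sum_nc_ne^{i\omega_nt}\Big|^2dt .
\end{equation}

\begin{theorem}\label{t ampl}
Let $0<q<2/3$. As $\eta\to0$,
\[
\eta\log\|P_n\|=\Gamma(\omega_n,m)+o(1)
\]
uniformly in $n\in\Z$ and $m\in\R$. There is a number $T$, depending only on $q$, such that
\[
\lim_{\eta\to0}\eta\log\sup_{0\le t\le T/\eta}\|e^{t\A}\|
=\lim_{\eta\to0}\eta\log\sup_{t\in\R}\|e^{t\A}\|=\Gamma_q .
\]
\end{theorem}

\begin{proof}
Since $\ep$ is arbitrary, the first assertion follows from Propositions \ref{p upper} and \ref{p lower}. For the same reason, \eqref{group} shows that both upper limits are at most $\Gamma_q$.

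Let $(\omega,m)$ be a point where the maximum in \eqref{Gamma} is attained. Choose $n$ with $|\omega_n-\omega|\le C\eta$. Then $\eta\log\|P_n\|\to\Gamma_q$. Apply \eqref{Ingham} to the function $(e^{t\A_m}f,g)$, using \eqref{group} and $d=c\eta$. With $T=4\pi/c$ we get
\[
\|P_n\|\le C\sup_{0\le t\le T/\eta}\|e^{t\A_m}\| .
\]
Finally, $B$ is uniformly bounded and depends continuously on $m$ on smooth functions. So $e^{t\A_m}$ is strongly continuous in $m$, and its norm is lower semicontinuous. Hence the essential supremum of $\|e^{t\A_m}\|$ over $m$ equals the supremum. Up to the uniform equivalence of norms noted after \eqref{Am}, this supremum is $\|e^{t\A}\|$.
\end{proof}

\section{Further discussion}

The relation between $\A$ and $L$ can be seen from the expansion
\[
\Lambda=-ik(1-h^2\cos\theta)+\tfrac13h^3\sin\theta\,(k^2+m^2)+O(|k|^3+|m|^3).
\]
For $m=0$ and $h\approx q$, with time measured in units of $1/\eta$, these terms formally give the convection and diffusion terms of \eqref{BOS} with $\varepsilon=\eta q^3/3$. The long-wave model thus replaces the bounded function $N(K)$ by $K^2/3$, which is the source of the ill-posedness proved in \cite{CKP}. The conclusion of \cite{BOS} that all modes are neutral is valid for the Stokes equations. So is the warning that neutral modes may conceal violent growth. That growth, however, is finite, and its size is set by waves whose length is comparable to the thickness of the film. Indeed, for small $q$ the identity $\gamma=\Re b/U$ gives
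\[
\Gamma_q=2q\max_{K>0}N(K)+O(q^3),
\]
and numerically $\max N\approx0.16$, attained near $K=2.1$. For a film of dimensional thickness $d_0$, the exponent in \eqref{main} is then about $0.32\,g_0d_0/(\nu_0\Omega_0)$.

Our stability theorems concern the linearized equations, and we do not prove nonlinear stability or instability. Formula \eqref{main} suggests that exponentially small disturbances can already bring the film into the nonlinear regime. It would be interesting to know whether they lead to the detachment of drops described in \cite{BOS}.

Surface tension and inertia destroy the reversibility that gave $|\mu|=1$ on the imaginary axis, and both are known from asymptotic and numerical work to move eigenvalues off this axis \cite{BKO,BL}. One may expect stability in these cases to be decided by the size of the corresponding Floquet multiplier. At the critical flux $q=2/3$ the weight $a_0$ vanishes at $\theta=0$, and our argument does not apply.

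\appendix
\section{Proof of Lemma \ref{l flat}}\label{app}

Divide the three-dimensional layer into boxes $Q\times(0,h)$, where $Q$ runs over a grid of unit squares. Korn's inequality holds in each box, since $v=0$ on its bottom. Given $p\in L^2$, extend it oddly across $y=h$. Then $p$ has mean zero in each box $Q\times(0,2h)$, where it is the divergence of a $W_2^1$-field with zero boundary values and norm at most $C\|p\|_{L^2(Q\times(0,2h))}$ \cite[Theorem III.3.1]{G}. Summing over the boxes and restricting to the layer, we obtain a bounded right inverse of the divergence. So the Stokes operator of the layer is invertible.

After the Fourier transform in $(x,z)$, this means that for real $(k,m)$ the resulting problems on $(0,h)$ have uniformly bounded inverses with respect to the norm
\[
\big(\|v'\|^2+(1+|k|^2+m^2)\|v\|^2+\|p\|^2\big)^{1/2}
\]
and its dual. Replacing $k$ by $k-ia$ adds a compact operator with norm $O((1+|k|+|m|)^{-1})$. Thus the inverses remain uniformly bounded for large $|k|+|m|$. For bounded $|k|+|m|$ it suffices, by the Fredholm alternative and compactness of the set of parameters, to prove uniqueness.

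Put $\rho^2=k^2+m^2$ and $K=\rho h$. The equations with traction $(f_1,f_2,f_3)$ are
\[
v''-\rho^2v=(ikp,\,p',\,imp),\qquad ikv_1+v_2'+imv_3=0 .
\]
They imply $p''=\rho^2p$ and $\rho^2p=v_2'''-\rho^2v_2'$. Hence $(\partial_y^2-\rho^2)^2v_2=0$ and $v_2(0)=v_2'(0)=0$, while at $y=h$
\[
-v_2''-\rho^2v_2=i(kf_1+mf_3),\qquad -v_2'''+3\rho^2v_2'=\rho^2f_2 .
\]
If $\rho\neq0$, then $v_2=c_1(\sinh\rho y-\rho y\cosh\rho y)+c_2\,\rho y\sinh\rho y$, where
\begin{align*}
c_1K\cosh K-c_2(\cosh K+K\sinh K)&=i(kf_1+mf_3)/(2\rho^2),\\
c_1(\cosh K-K\sinh K)+c_2K\cosh K&=f_2/(2\rho).
\end{align*}
The determinant of this system is $D(K)$. As in the proof of Proposition \ref{p conv}, $|\Im K|\le h|\Im k|\le1/2$, and so $\Re D>0$ by \eqref{ReD}. Solving the system and evaluating $v_2(h)$ gives \eqref{mob}.

For zero traction we conclude that $v_2=0$. This is also true if $\rho=0$, for then $v_2$ is a cubic polynomial with $v_2(0)=v_2'(0)=v_2''(h)=v_2'''(h)=0$. It follows that $p'=0$ and $p(h)=0$, so $p=0$. The components $v_1$ and $v_3$ then solve $w''=\rho^2w$ with $w(0)=w'(h)=0$, and they vanish because $\cosh K\ne0$. This proves uniqueness. Formula \eqref{mob} extends to $\rho=0$ by continuity. \qed

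\end{document}
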